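\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\oC}{\overline{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\rank}{\operatorname{rank}}

\title[Closed geodesics on pinched space forms]{Sharp multiplicity of closed geodesics on pinched Finsler compact space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=S^n/\Gamma$, $n\ge3$, carry a Finsler metric with reversibility $\lambda$ and flag curvature $K$. Closed geodesics may be degenerate. Suppose that $\Gamma$ is abelian, $h\in\Gamma$ has order $p\ge2$, and $\frac{4p^2}{(p+1)^2}(\frac{\lambda}{\lambda+1})^2<K\le1$. We prove that there are at least $n$ distinct closed geodesics of class $[h]$. The optimal bound $2[\frac{n+1}{2}]$ holds if $n$ is even, if $p\ge4$ is even, or if $p\ge3$ and $(\frac{4p}{2p+1})^2(\frac{\lambda}{\lambda+1})^2<K\le1$. For arbitrary $\Gamma$, the condition $(\frac{\lambda}{\lambda+1})^2<K\le1$ gives at least $n$ prime closed geodesics. In particular, Anosov's conjecture holds on even-dimensional spheres under this last condition.
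\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group acting freely and isometrically on the round sphere $S^n$, $n\ge3$, and let $F$ be a smooth Finsler metric on $M=S^n/\Gamma$. We look for lower bounds on the number of closed geodesics of $F$, in a prescribed free homotopy class and in total, without assuming that they are non-degenerate.

We write $K$ for the flag curvature, $\lambda=\max\{F(-v)\mid F(v)=1\}$ for the reversibility, and $L$ for length. Closed geodesics are the non-constant critical points of the energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ on the free loop space $\Lambda M$. A closed geodesic is \emph{prime} if it is not an iterate $c^m$, $m\ge2$. Two prime closed geodesics are \emph{distinct} if they do not differ by a shift of the parameter. The metric is \emph{bumpy} if all closed geodesics are non-degenerate. Let $\CN$ be the number of distinct prime closed geodesics, and let $\CN_h$ be the number of those which have an iterate in the class $[h]$. Thus $\CN_h$ counts closed geodesics of class $[h]$ with distinct underlying prime geodesics.

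Katok's metrics \cite{Kat,Zil} on $S^n$ have $K=1$, reversibility as close to $1$ as desired, and exactly $2[\frac{n+1}2]$ prime closed geodesics. Anosov conjectured that no Finsler sphere has fewer, and Bangert and Long \cite{BL} proved this for $n=2$. In higher dimensions the problem has mostly been studied under Rademacher's condition
\begin{equation}\label{P0}
\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le1 .
\end{equation}
Under \eqref{P0}, W.~Wang proved the conjecture for bumpy metrics \cite{W12} and the bound $[\frac{n+1}2]$ in general \cite{W19}. Dong and Duan \cite{DD} recently obtained $\frac n2+1$ for even $n$. Duan and Xie obtained $n$ when the lower curvature bound is multiplied by $(\frac{2n-3}{n-1})^2$; see \cite[Section 1.1]{DD}. For Riemannian metrics, infinitely many closed geodesics are obtained in \cite{OAI,CDZ} by arguments which use the reversal of loops.

For abelian $\Gamma$, Katok's metrics descend to $M$, and $2[\frac{n+1}2]$ is again the expected bound, both for $\CN$ and for $\CN_h$ (cf.\ \cite{Liu,LQ}). Let $h$ have order $p\ge2$. Building on Taimanov's computations \cite{Tai}, Liu, Long and Xiao \cite{LLX} found two closed geodesics of class $[h]$ for every bumpy metric. H.~Liu and Y.~Wang \cite{LW} found $n-1$ of them if
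\begin{equation}\label{P1}
\frac{4p^2}{(p+1)^2}\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le1,
\end{equation}
and $2[\frac{n+1}2]$ of them if $F$ is bumpy and
\begin{equation}\label{P2}
\Big(\frac{4p}{2p+1}\Big)^2\Big(\frac{\lambda}{\lambda+1}\Big)^2<K\le1 .
\end{equation}
Y.~Wang \cite{YW} found $n$ under a pointwise comparison of $F$ with the round metric, in addition to curvature pinching. Note that \eqref{P2} implies \eqref{P1}, which implies \eqref{P0}. Our results are the following.

\begin{theorem}\label{T1}
Let $\Gamma$ be abelian and let $h\in\Gamma$ have order $p\ge2$. If $F$ satisfies \eqref{P1}, then $\CN_h\ge n$.
\end{theorem}

\begin{theorem}\label{T2}
Under the hypotheses of Theorem \ref{T1}, we have $\CN_h\ge2[\frac{n+1}2]$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n$ is even;
\item[(b)] $p$ is even and $p\ge4$;
\item[(c)] $p\ge3$ and $F$ satisfies \eqref{P2};
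\item[(d)] $F$ is bumpy.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $\Gamma$ be arbitrary, possibly trivial. If $F$ satisfies \eqref{P0}, then $\CN\ge n$. More generally, $\CN\ge n$ whenever every closed geodesic of the lifted metric on $S^n$ has Morse index at least $n-1$ and mean index greater than $n-1$.
\end{theorem}

\begin{remark}
By Katok's metrics, Theorem \ref{T2} is optimal, and so is Theorem \ref{T3} for even $n$. Theorem \ref{T1} raises the bound of \cite[Theorem 1.1]{LW} under the same hypothesis. Cases (a) and (c) remove the bumpy assumption from \cite[Theorem 1.2]{LW} unless $n$ is odd and $p=2$, and case (d) weakens its pinching. Theorem \ref{T3} replaces the bounds $[\frac{n+1}2]$ and $\frac n2+1$ of \cite{W19,DD} by $n$.

We do not prove the conjectures in full. A curvature or index hypothesis is needed throughout. For odd $n$, our bound is one less than the conjectured one in Theorem \ref{T3}, and in Theorem \ref{T1} outside cases (b)--(d). The obstacle is that a single degenerate orbit might carry two of the homology classes which we count.
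\end{remark}

The starting point is an idea of \c{C}ineli, Ginzburg and G\"urel \cite{CGG} for star-shaped hypersurfaces. A bounded quantity which cannot decrease under $\ell$-fold iteration attains its maximum on long intervals, and these contain times at which the indices recur. A doubling argument of this kind is also used in \cite{OAI}. In \cite{CGG} the quantity is the dimension of the filtered homology. This dimension is unbounded for loop spaces, so we use a different quantity, whose monotonicity comes from the Smith inequality refined by the rotation operator. Its maximality locates the critical levels of the loop homology classes (Proposition \ref{P:tracks}). The counting argument does not require the energy to be a perfect Morse function.

Section \ref{S2} collects Morse theory and the topology of the loop spaces. Section \ref{S3} contains the estimates for critical levels, and Section \ref{S4} the Smith theory. The theorems are proved in Section \ref{S5}.

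\section{Morse theory for closed geodesics}\label{S2}

We treat two cases together. In \emph{case A}, $\Gamma$ is abelian, $h\ne1$, \eqref{P1} holds, and $X$ is the component $\Lambda_hM$. In \emph{case B}, $X=\Lambda S^n$, we put $\Gamma=1$ and $h=1$, and the index hypotheses of Theorem \ref{T3} hold. We may assume that only finitely many prime closed geodesics $c_1,\dots,c_r$ have an iterate in $X$.

Homology has coefficients in $\F=\Z/\ell$, where $\ell\equiv1\pmod{2|\Gamma|}$ is a large prime. For a space $Z$ of $H^1$ paths, put $Z^t=\{L<t\}$. By reparametrization, $Z^t$ is weakly equivalent to $\{E<t^2/2\}$, so Morse theory applies to it (cf.\ \cite{GH}). For $0\ne x\in H_*(Z)$, let $\crit(x)$ be the infimum of those $t$ for which $x$ comes from $H_*(Z^t)$. A \emph{level} is the length of a closed geodesic in $X$, and all other positive numbers are \emph{regular}.

Let $i(c)$, $\nu(c)$ and $\hat i(c)$ be the index, nullity and mean index of $c$. Let $\sigma$ be the least length of a closed geodesic on $S^n$. If $K>0$, put $\tau=\pi/\sqrt{\min K}$.

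\begin{lemma}[{\cite[Theorem 10.1.2]{Long}, \cite[Lemma 1]{Rad07}, \cite[Theorem 1]{Rad04}}]\label{L:index}
\
\begin{enumerate}
\item $\hat i(c)-(n-1)\le i(c)\le i(c)+\nu(c)\le\hat i(c)+n-1$.
\item If $K>0$ and $L(c)>k\tau$ with $k\in\mathbb N$, then $i(c)\ge k(n-1)$. Hence $\hat i(c)\ge(n-1)L(c)/\tau$.
\item If \eqref{P0} holds, then $\sigma\ge\pi(\lambda+1)/\lambda$.
\end{enumerate}
\end{lemma}

Thus \eqref{P0} gives $\sigma>\tau$, and hence the index hypotheses of Theorem \ref{T3}. Moreover,
\begin{equation}\label{E:pinch}
\eqref{P1}\ \Longrightarrow\ (1+\tfrac1p)\sigma>2\tau,\qquad\qquad
\eqref{P2}\ \Longrightarrow\ (2+\tfrac1p)\sigma>4\tau .
\end{equation}

If $[t,t']$ has regular endpoints and contains one level, then $H_*(X^{t'},X^t)$ is the direct sum of the contributions of the critical orbits at that level. The same holds equivariantly. Let $u$ generate $H^2(BS^1)$, and let $\oC_*(c)$ be the $S^1$-critical module of $c$. We recall the Gromoll--Meyer theory \cite{GM}, in the Finsler form of \cite[Section 6]{Rad92} and \cite[Section 3]{BL}. Parts (2)--(4) are usually stated over $\mathbb Q$, but their proofs only need $2$ and the multiplicity to be invertible.

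\begin{lemma}\label{L:local}
Let $c=c_i^m\in X$.
\begin{enumerate}
\item The contribution of $S^1\cdot c$ to homology lies in degrees from $i(c)$ to $i(c)+\nu(c)+1$. For fixed $\ell$, its dimension is bounded independently of $m$.
\item If $\ell\nmid m$, this contribution is $\oC_*(c)\oplus\oC_{*-1}(c)$. The contribution to $H^*_{S^1}$ is the dual of $\oC_*(c)$, and $u$ acts on it as zero.
\item If $\ell\nmid m$, then $\oC_q(c)=0$ unless $i(c)\le q\le i(c)+\nu(c)$. If it is nonzero for $q=i(c)$ or $q=i(c)+\nu(c)$, then $\dim\oC_*(c)=1$. Also $\oC_0(c)\ne0$ exactly when $c$ is a local minimum.
\item Let $Q$ be a common multiple of $2|\Gamma|$ and the orders of all roots of unity which are eigenvalues of the linearized Poincar\'e maps of $c_1,\dots,c_r$. For all $m$ prime to $\ell$, the graded space $\oC_{*+i(c_i^m)}(c_i^m)$ depends only on $i$ and $\gcd(m,Q)$.
\end{enumerate}
\end{lemma}

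Let $\Omega$ be the based loop space of $S^n$, so that $H_*(\Omega)=\F[y]$ with $\deg y=n-1$. Let $\tX$ be the space of paths in $S^n$ with $\gamma(1)=h\gamma(0)$. Then $X=\tX/\Gamma$, and $\gamma\mapsto\gamma(0)$ fibres $\tX$ over $S^n$ with fibre homotopy equivalent to $\Omega$. Write $\iota_!:H_*(\tX)\to H_{*-n}(\Omega)$ for intersection with the fibre, and $\Delta:H_*(X)\to H_{*+1}(X)$ for the operator given by rotating loops. Put
\[
J=\begin{cases}\{1,2,3,\dots\}&\text{if $n$ is odd},\\
\{2,4,6,\dots\}&\text{if $n$ is even and }h\ne1,\\
\{1,3,5,\dots\}&\text{if $n$ is even and }h=1,\end{cases}
\]
and let $j^+$ be the successor of $j$ in $J$.

\begin{lemma}\label{L:top}
The space $H_*(X)=H_*(\tX)$ has a basis $a_0$ and $a_j,b_j$ $(j\in J)$, where
\[
\deg a_j=j(n-1),\qquad \deg b_j=j(n-1)+1 .
\]
Here $a_j$ is the image of $y^j$, and $\iota_!b_j=\pm y^{j-1}$. If $\ell$ is large and $\ell\nmid j$, then $\Delta a_j$ is a nonzero multiple of $b_j$. Unless $n$ is even and $h=1$, there is a class $\xi\in H^*(X)$ with $\xi\cap b_{j^+}=\pm a_j$ for all $j\in J$.
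\end{lemma}

\begin{proof}
The group $\Gamma$ acts trivially on $H_*(\tX)$. Indeed, for odd $n$ it lies in a torus which acts on $\tX$, and for even $n$ the element $h$ acts as the time shift by one. The differential in the Wang sequence of $\tX\to S^n$ is the twisted commutator
\[
y^j\mapsto\pm\big(1-(-1)^{j(n-1)}\deg h\big)\,y^{j+1}.
\]
This gives the basis. For $h=1$, Menichi \cite{Men} proved that $\Delta a_j=\pm jb_j$.

Exclude the case of even $n$ and $h=1$. The Wang sequence then shows that the cohomology of $X$ over $\Z[1/(2|\Gamma|)]$ is the tensor product of a divided power algebra on a class $w$ and an exterior algebra on a class $\xi$. Here $w$ and $\xi$ are dual to the first $a_j$ and $b_j$ with $j\in J$. This gives the last assertion.

Let $h\ne1$. The dual operator $\Delta^*$ is a derivation with $\Delta^*w=0$ and $\Delta^*\xi=\kappa w$ for some $\kappa$. Hence
\[
\Delta^*\big(\xi\,w^{k-1}/(k-1)!\big)=\kappa k\,w^k/k!,
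\]
and it remains to see that $\kappa\ne0$. By \cite[Theorem 3]{Tai}, $H^*_{S^1}(X;\mathbb Q)$ vanishes in odd degrees. If $\kappa=0$, then $\xi$ must therefore transgress to a nonzero multiple of a power of $u$ in the Borel spectral sequence. That power is then zero rationally, and hence modulo every large $\ell$. This is impossible, because $\Z/\ell\subset S^1$ has fixed points in $X$.
\end{proof}

Let $Y_m\subset X$ consist of the loops of \emph{round} length less than $\pi m$. We always take $m$ even in case A and odd in case B, so that $m\in J$.

\begin{lemma}\label{L:round}
The map $H_*(Y_m)\to H_*(X)$ is injective. Its image is spanned by $a_0$, $b_m$, and the $a_j,b_j$ with $j<m$.
\end{lemma}

\begin{proof}
By the parity of $m$, no round geodesic from a point $x$ to $hx$ has length $\pi m$. Using broken geodesics and Ehresmann's theorem, the preimage of $Y_m$ in $\tX$ is therefore equivalent to a fibre bundle over $S^n$. By Morse theory, the fibre has homology $\langle1,y,\dots,y^{m-1}\rangle\subset H_*(\Omega)$. Compare the two Wang sequences.
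\end{proof}

\section{Critical levels of loop homology classes}\label{S3}

Part (U2) of the next proposition is the resonance theorem of Hingston and Rademacher \cite{HR} when $Z=\Lambda S^n$. Part (U1) is proved for Riemannian metrics and coefficients $\Z/2$ in \cite{OAI} and \cite{CDZ}. We need Finsler metrics, odd characteristic and non-contractible loops, so we give a proof. Its scheme (cut, fill in low degree, concatenate, then apply Mayer--Vietoris) is that of those papers. Step 1 is a known estimate, cf.\ \cite[Theorem 5.1]{BMW}.

\begin{proposition}\label{P:fill}
There are a constant $C$, independent of $\ell$, and a number $\mu=\mu(\ell)$, independent of $h$, such that the following hold for $Z=\Omega,\tX,X$.
\begin{enumerate}
\item[(U1)] A class in $H_*(Z^t)$ which vanishes in $H_*(Z)$ vanishes in $H_*(Z^{t+C})$.
\item[(U2)] $|\crit(x)-\mu q/(n-1)|\le C$ for every nonzero $x\in H_q(Z)$.
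\end{enumerate}
\end{proposition}

We use cap products with supports. Let $\Sigma\subset W$ be closed and disjoint from $W_0$. If $\theta\in H^*(W,W\setminus\Sigma)$ and $x\in H_*(W,W_0)$, then excision defines $\theta\cap x\in H_*(V)$ for every open neighbourhood $V$ of $\Sigma$.

\begin{proof}
The constant $C$ may grow from line to line. It never depends on $\ell$, the degree or $t$. Two families of groups indexed by $t$ are \emph{interleaved} if there are maps in both directions, compatible with increasing $t$ and raising $t$ by $C$, whose composites are the natural maps. Properties (U1) and (U2) pass to interleaved families.

Cover $S^n$ by open discs $U_\pm$ with $U_0=U_+\cap U_-\simeq S^{n-1}$. Let $Z$ be $\tX$, or the space $\CP$ of paths starting at the base point $o\in U_0$, fibred by the end point. Attaching radial arcs trivializes $Z$ over $U_\pm$ up to homotopy, and all maps and homotopies involved add bounded length. Hence $H_*(Z^t|_U)$ is interleaved with $H_*(U\times\Omega^t)$ for $U=U_+,U_-,U_0$.

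\emph{Step 1: bounded degrees.} Since $\CP^t$ is contractible, the Mayer--Vietoris sequence identifies $\widetilde H_q(\CP^t|_{U_-})$ with the kernel of $H_q(\CP^t|_{U_0})\to H_q(\CP^t|_{U_+})$. So $\widetilde H_q(\Omega^t)$ is interleaved with $H_{q-n+1}(\Omega^t)$. By induction, (U1) holds for $\Omega$ in each bounded range of degrees.

\emph{Step 2: cutting.} Take a small ball $B\not\ni o$ with centre $o'$, and a generator $\vartheta$ of $H^n(S^n,S^n\setminus\{o'\})$. Put $e(\gamma,s)=\gamma(s)$ on $\Omega\times[0,1]$. When $\gamma(s)\in B$, cut $\gamma$ at time $s$ and close both pieces by arcs depending continuously on $\gamma(s)$. This gives loops $\gamma',\gamma''\in\Omega$ with $L(\gamma')+L(\gamma'')\le L(\gamma)+C$. For $\eta\in H^k(\Omega,\Omega^a)$, the class $e^*\vartheta\cup\gamma'^*\eta$ is supported in the set $\{\gamma(s)=o',\ L(\gamma')\ge a\}$, which misses $s=0,1$. Define
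\[
\Phi_\eta:H_q(\Omega^t)\to H_{q-k-n+1}(\Omega^{t-a+C}),\qquad
\Phi_\eta(x)=\gamma''_*\big((e^*\vartheta\cup\gamma'^*\eta)\cap(x\times[0,1])\big).
\]
Let $x\in H_*(\Omega^t)$ and $x'\in H_*(\Omega^{t'})$. A concatenated loop is at $o\notin B$ at the time of concatenation. Splitting $[0,1]$ at that time gives
\begin{equation}\label{E:leib}
\Phi_\eta(xx')=\pm\Phi_\eta(x)\,x'\pm\Phi_{\eta/x}(x')\quad\text{in }H_*(\Omega^{t+t'-a+C}).
\end{equation}
Here $\eta/x\in H^{k-\deg x}(\Omega,\Omega^{a-t})$ is the slant product with $x$ of the pullback of $\eta$ under concatenation. It is zero if $\deg x>k$.

Let $\eta_k$ be dual to $y^k$. The adjoint of $y$ has degree $\pm1$, so $\Phi_{\eta_0}(y)=\pm1$. Applying \eqref{E:leib} to $y^k\cdot y^{j+1}$ and then to $y\cdot y^j$, we get
\begin{equation}\label{E:cut}
\Phi_{\eta_k}(y^{k+j+1})=\pm y^j\quad\text{in }H_*(\Omega).
\end{equation}
Put $v_k=\crit(y^k)$, so that $v_1\le C$. The class $\eta_k$ lifts to $H^*(\Omega,\Omega^{v_k})$. Hence \eqref{E:cut} gives $v_k+v_j\le v_{k+j+1}+C$, while concatenation gives $v_{k+j}\le v_k+v_j$. Therefore $|v_k-\mu k|\le C$ for some $\mu\in[0,C]$. This is (U2) for $\Omega$.

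\emph{Step 3: central classes.} Let $k$ be even with $\ell\nmid k+1$. Rotating a cycle which represents $y^{k+1}$ gives a class $z\in H_*((\Lambda S^n)^{v_{k+1}+1})$. By Lemma \ref{L:top}, its intersection $z_o\in H_*(\Omega^{v_{k+1}+C})$ with the fibre represents a nonzero multiple of $y^k$. We claim that, for $x\in H_*(\Omega^t)$,
\begin{equation}\label{E:comm}
z_ox=\pm xz_o\quad\text{in }H_*(\Omega^{t+v_{k+1}+C}).
\end{equation}
Pull back the Thom class of the diagonal of $S^n$ by $(\gamma,s,\zeta)\mapsto(\gamma(s),\zeta(0))$, and cap it with $x\times[0,1]\times z$. The result is a cycle relative to $\{s=0,1\}$ on which $\gamma(s)$ is close to $\zeta(0)$. Insert $\zeta$ into $\gamma$ at time $s$, using short connecting arcs. This gives a homology between the two sides of \eqref{E:comm}.

\emph{Step 4: (U1) for $\Omega$.} Let $x\in H_q(\Omega^t)$ vanish in $H_q(\Omega)$, with $q\ge4(n-1)$. Choose an even $k\ge2$ with $\ell\nmid k+1$ and $0\le q-k(n-1)<4(n-1)$. Take $\eta=\eta_{k-1}$ and $a=v_{k-1}$. Both $x$ and $z_o$ have degree greater than $\deg\eta$, and $v_{k+1}-v_{k-1}\le C$. So \eqref{E:leib} and \eqref{E:comm} give
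\[
\Phi_\eta(z_o)\,x=\pm\Phi_\eta(x)\,z_o\quad\text{in }H_q(\Omega^{t+C}).
\]
By \eqref{E:cut} and Step 1, $\Phi_\eta(z_o)$ is a nonzero multiple of the unit in $H_0(\Omega^C)$. The class $\Phi_\eta(x)$ has degree less than $4(n-1)$ and vanishes in $H_*(\Omega)$. By Step 1 it vanishes in $H_*(\Omega^{t-v_{k-1}+C})$. Hence $x=0$ in $H_q(\Omega^{t+C})$.

\emph{Step 5: $\tX$ and $X$.} Consider the Mayer--Vietoris sequence
\[
A_q^t\to B_q^t\to H_q(\tX^t)\xrightarrow{\ \partial\ }A_{q-1}^t\to B^t_{q-1}.
\]
The families $A$ and $B$ satisfy (U1) and (U2). Put $t_q=\mu q/(n-1)$, and let $x\in H_q(\tX^t)$.

If $t$ is sufficiently far below $t_q$, then $\partial x$ vanishes after a bounded increase of $t$. So $x$ lifts to $B_q$, and the lift vanishes after another bounded increase.

Otherwise, a bounded increase of $t$ makes $A^t\to A^\infty$ and $B^t\to B^\infty$ onto in degrees $q-1$ and $q$. Suppose that $x$ vanishes in $H_q(\tX)$. After a bounded increase, $x$ lifts to some $b\in B_q$. Subtracting an element coming from $A_q^t$, we may assume that $b$ vanishes in $B_q^\infty$. So $b$, and hence $x$, vanishes after a bounded increase.

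Finally, let $x_\infty\in H_q(\tX)$ and take $t$ in the same range. Represent $\partial x_\infty$ in $A_{q-1}^t$. After a bounded increase, this representative lifts to $H_q(\tX^t)$. The lift differs from $x_\infty$ by an element of $B_q^\infty$, which is represented in $B^t_q$. This proves (U1) and (U2) for $\tX$. They follow for $X$, because $H_*(X^t)$ is a natural direct summand of $H_*(\tX^t)$, with equality for $t=\infty$.
\end{proof}

The same observation shows that $\crit(a_j)$ and $\crit(b_j)$ can be computed in $\tX$ or in $X$. The next inequality is a twisted form of the length inequality for the Goresky--Hingston product \cite{GH}.

\begin{lemma}\label{L:GH}
In case A, $\crit(b_j)\le\crit(b_{j+2})-\sigma$ for every $j\in J$.
\end{lemma}

\begin{proof}
The sublevel $(\Lambda S^n)^\sigma$ is equivalent to $S^n$, and $n\ge3$. So the dual of $a_1\in H_{n-1}(\Lambda S^n)$ lifts to a class $\omega\in H^{n-1}(\Lambda S^n,(\Lambda S^n)^\sigma)$. Let $(\gamma,s)\in\tX\times[0,1]$, with $\gamma(s)$ close to $\gamma(0)$. Cut at time $s$ and add short arcs. This gives $\gamma'\in\Lambda S^n$ and $\gamma''\in\tX$, both starting at $\gamma(0)$.

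Let $\vartheta$ be the pullback of the Thom class of the diagonal by $(\gamma(0),\gamma(s))$. Then $\vartheta\cup\gamma'^*\omega$ is supported in $\{\gamma(s)=\gamma(0),\ L(\gamma')\ge\sigma\}$. This set misses $s=0$, and it misses $s=1$ because $h$ has no fixed point. On it, $L(\gamma'')\le L(\gamma)-\sigma$. As in Step 2 we obtain
\[
\Psi:H_q(\tX^t)\to H_{q-2(n-1)}(\tX^{t-\sigma}).
\]
It suffices to show that $\Psi(b_{j+2})\ne0$ in $H_*(\tX)$. The construction preserves starting points. So $\iota_!\Psi=\pm\Psi_o\iota_!$, where $\Psi_o$ is the same operation on paths from $o$ to $ho$. Since $\omega$ vanishes on short loops and $ho\ne o$, the cutting point can be moved from $o$ to a nearby point $o'$ without the support meeting $s=0,1$. Hence $\Psi_o=\pm\Phi_{\eta_1}$ on $H_*(\Omega)$. By \eqref{E:cut}, $\iota_!\Psi(b_{j+2})=\pm y^{j-1}\ne0$.
\end{proof}

For large $j$, the class $a_j$ is carried by a closed geodesic of length $\mu j+O(1)$ and mean index $j(n-1)+O(1)$. Hence $\mu=(n-1)L(c_i)/\hat i(c_i)$ for some $i$. We restrict $\ell$ to an infinite set of primes on which $\mu$ is constant, and we rescale $F$ so that
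\[
\mu=1 .
\]
The inequalities in \eqref{E:pinch} are unaffected. From now on $C$ is fixed so that (U1) holds and
\[
|\crit(a_j)-j|\le C,\qquad|\crit(b_j)-j|\le C .
\]
Call a closed geodesic $c$ \emph{principal} if $\hat i(c)=(n-1)L(c)$. Since there are finitely many $c_i$, a sufficiently long closed geodesic in $X$ is principal if it contributes in a degree within bounded distance of $(n-1)L(c)$. In particular, the $a_j$ and $b_j$ with large $j$ are carried by principal geodesics. In case A, Lemma \ref{L:index}(2) gives $\tau\ge1$. In case B, every principal geodesic has length greater than $1$.

\begin{lemma}\label{L:chain}
If $j\in J$ is large and $\ell\nmid j$, then $\crit(b_j)\le\crit(a_j)\le\crit(b_{j^+})$.
\end{lemma}

\begin{proof}
The operator $\Delta$ and the cap product with $\xi$ act on all sublevels. So Lemma \ref{L:top} gives the claim, except for the second inequality when $n$ is even and $h=1$. In that case, apply Lemmas \ref{L:index}(1) and \ref{L:local}(1) to the principal carriers. They give $\crit(a_j)\le j+1\le\crit(b_{j+2})$.
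\end{proof}

Fix an integer $R\ge C+10$, with $R\ge C+2\tau+10$ in case A. Fix $\epsilon>0$ such that distinct points of
\[
\Big(\Z\cup\bigcup_iL(c_i)\Z\Big)\cap[-R-1,R+1]
\]
are more than $3\epsilon$ apart. We also take $\epsilon$ smaller than $1/(3n)$, and smaller than the margins in those inequalities of \eqref{E:pinch} which are assumed. The next lemma is a variant of the common index jump theorem \cite{LZ}; see also \cite{CGG}.

\begin{lemma}\label{L:rec}
There are $\epsilon'>0$ and an infinite set $\CT$ of positive even integers with bounded gaps, both independent of $\ell$, with the following property. For $T\in\CT$, let $m_i$ be the multiple of $Q$ nearest to $T/L(c_i)$, and put $d=T(n-1)$. Then:
\begin{enumerate}
\item $|m_iL(c_i)-T|<\epsilon$ for all $i$;
\item $i(c_i^{m_i+l})=d+i(c_i^l)$ if $c_i$ is principal and $0<lL(c_i)\le R+1$;
\item distinct points of $\big(\Z\cup\bigcup_iL(c_i)\Z\big)\cap[T-R,T+R]$ are at least $\epsilon'$ apart.
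\end{enumerate}
\end{lemma}

\begin{proof}
Let $\exp(2\pi\sqrt{-1}\,\varphi_{ia})$ be the eigenvalues of modulus one of the linearized Poincar\'e map of $c_i$. Let $G$ be the closure of the subgroup
\[
\Big\{\Big(\frac{T}{QL(c_i)},\frac{T\varphi_{ia}}{L(c_i)}\Big)_{i,a}\bmod1\ \Big|\ T\in2\Z\Big\}
\]
of a torus. Near $0$, the group $G$ is a linear subspace, on which the deviations $x_i=m_iL(c_i)-T$ are linear functions. Choose a nonempty open subset of $G$, very close to $0$, on which each $x_i$ and each $x_i-x_{i'}$ is either identically zero or bounded away from zero. Let $\CT$ be the set of large visiting times of this subset. It has bounded gaps, by minimality of the translation on $G$. Statements (1) and (3) follow.

By Bott's iteration formula (see \cite{Long}), $i(c_i^m)-m\hat i(c_i)$ is a constant plus a sum of $1$-periodic functions of the numbers $m\varphi_{ia}$, each continuous away from $\Z$. Now $m_i\varphi_{ia}$ is an integer if $\varphi_{ia}$ is rational, and is close to an integer otherwise. So the integer $i(c_i^{m_i+l})-i(c_i^l)$ is close to $m_i\hat i(c_i)$. For principal $c_i$, this is close to $d$, and (2) follows.
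\end{proof}

We now fix $\ell$ so large that every interval of length $\ell\epsilon'$ far out on the positive axis contains $[T-2R,T+2R]$ in its interior for some $T\in\CT$.

\section{Smith theory for closed geodesics}\label{S4}

Let $Z$ be a regular sublevel $X^t$, a space $Y_m$, or a pair $(Y_m,X^t)$. Then $H^*_{S^1}(Z)$ is a finitely generated $\F[u]$-module. In the Gysin sequence
\[
H^{q-2}_{S^1}(Z)\xrightarrow{\ u\ }H^q_{S^1}(Z)\xrightarrow{\ \pi^*\ }H^q(Z)\xrightarrow{\ \pi_!\ }H^{q-1}_{S^1}(Z)\xrightarrow{\ u\ }H^{q+1}_{S^1}(Z)
\]
we have $\Delta^*=\pm\pi^*\pi_!$. Let $Z'$ be the fixed set of $\Z/\ell\subset S^1$. Since $\ell\equiv1\pmod{|\Gamma|}$, the $\ell$-fold iteration identifies the fixed sets of $X^{\ell s}$ and $Y_{\ell m}$ with $X^s$ and $Y_m$.

\begin{lemma}\label{L:smith}
We have $\dim H_*(Z')\le\dim H_*(Z)-2\rank\Delta$. If equality holds, then the torsion submodule of $H^*_{S^1}(Z)$ is $\ker u$, and $\pi^*$ maps it isomorphically onto the image of $\Delta^*$.
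\end{lemma}

\begin{proof}
By Leray--Hirsch, $H^*_{\Z/\ell}(Z)$ is the sum of two copies of $H^*_{S^1}(Z)$ as an $\F[u]$-module. The localization theorem \cite[Chapter III]{tD} says that restriction to the fixed set is an isomorphism on $H^*_{\Z/\ell}$ after inverting $u$. It applies to $X^t$ and $Y_m$ through their finite-dimensional models of broken geodesics, with the number of vertices divisible by $\ell$. It then holds for pairs by the five lemma. Hence $H^*_{S^1}(Z)$ has rank $\dim H_*(Z')$, and the Gysin sequence gives
\[
\dim H_*(Z)=\dim H_*(Z')+2\dim\ker u .
\]
The image of $\Delta^*$ is $\pi^*(\ker u)$, which proves the inequality. Equality means that $\ker u$ meets the image of $u$ trivially, and then all torsion lies in $\ker u$.
\end{proof}

Say that $x\in H_*(X)$ is \emph{born} at a regular $t$ if $\crit(x)<t$. Define
\begin{align*}
N(t)&=\text{the number of born classes among the }a_j,b_j\ (j\in J),\\
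N_0(t)&=2\,\#\{j\in J\mid j<t\},\\
\beta(t)&=\dim\ker\big(H_*(X^t)\to H_*(X)\big).
\end{align*}
Let $\rho(t)\in\{0,1\}$ be the parity of $N(t)$, and put
\[
D(t)=\beta(t)+\rho(t).
\]
By (U1), $\beta(t)\le\dim H_*(X^{t+C},X^t)$. So $D$ is bounded, by Lemma \ref{L:local}(1).

Call $t$ \emph{good} if it is large and has distance more than $R$ from $\ell\Z$. Let $t$ be good and regular. By Lemma \ref{L:chain}, the born classes form an initial segment of the sequence $\dots,b_j,a_j,b_{j^+},a_{j^+},\dots$. So $\rho(t)$ counts those $j$ for which $b_j$ is born and $a_j$ is not. If $\ell\mid j$, then $a_j$ and $b_j$ are both born for $j<t$ and both unborn for $j>t$.

\begin{lemma}\label{L:mono}
Let $s>\crit(a_0)$, and let $t=\ell s$ be good and regular. Then
\begin{equation}\label{E:mono}
\beta(s)+|N(s)-N_0(s)|\le D(t).
\end{equation}
Suppose moreover that $\beta(s)+N_0(s)-N(s)=D(t)$. Let $Y=Y_{\ell m}$ with $m$ large, and put $\CM^t=H^*_{S^1}(Y,X^t)$. Then the torsion of $\CM^t$ is killed by $u$ and maps injectively to $H^*(Y)$. Its image is spanned by the duals $a_j^*$ of those $a_j$ for which $j<\ell m$, $\ell\nmid j$, and $b_j$ is unborn at $t$.
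\end{lemma}

\begin{proof}
Let $A$ be the number of $j\in J$ with $\ell\nmid j$ for which $a_j$ is born at $t$. Then $N(t)=2A+\rho(t)+N_0(s)$. By Lemma \ref{L:top}, $\Delta$ has rank at least $A$ on $H_*(X^t)$. So Lemma \ref{L:smith} for $X^t$ gives
\[
1+N(s)+\beta(s)\le1+N_0(s)+\rho(t)+\beta(t).
\]

Next let $B$ be the number of $j\in J$ with $j<\ell m$ and $\ell\nmid j$ for which $b_j$ is unborn at $t$. By Lemma \ref{L:round},
\begin{align*}
\dim H_*(Y_m,X^s)&=\beta(s)+N_0(m)+1-N(s),\\
\dim H_*(Y,X^t)&=\beta(t)+2B+\rho(t)+N_0(m)+1-N_0(s).
\end{align*}
For each of these $B$ indices, $b_j^*$ comes from $H^*(Y,X^t)$, and $\Delta^*b_j^*$ is a nonzero multiple of $a_j^*$. So $\Delta$ has rank at least $B$ on the pair. Lemma \ref{L:smith} gives $\beta(s)+N_0(s)-N(s)\le D(t)$, which completes \eqref{E:mono}. If equality holds here, then the rank is exactly $B$ and Lemma \ref{L:smith} is an equality. The description of the torsion follows.
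\end{proof}

The next proposition contains everything we need from Smith theory.

\begin{proposition}\label{P:tracks}
There is an arbitrarily large $T\in\CT$ with the following properties, where $d=T(n-1)$. All closed geodesics in $X$ with length in $(T-R,T+R)$ have multiplicity prime to $\ell$, and
\begin{equation}\label{E:pin}
\crit(b_j)\le j\le\crit(a_j)\le\crit(b_{j^+})\qquad\text{for }j\in J,\ |j-T|\le4 .
\end{equation}
Moreover, there is a finite family of locally constant integer-valued functions on the regular points of $(T-R,T+R)$, called \emph{tracks}, such that:
\begin{enumerate}
\item[(T1)] At each level, a track either keeps its value or \emph{steps}, that is, increases by $2$.
\item[(T2)] The sum of $\dim\oC_q(c)$ over the critical orbits of length $v$ equals the number of tracks which step from $q$ at $v$, plus one if $q=j(n-1)$ and $v=\crit(b_j)$ for some $j\in J$.
\item[(T3)] If $j\in J$, $|j-T|\le4$ and $\crit(b_j)<\crit(a_j)$, then some track has the value $j(n-1)$ from just before $\crit(b_j)$ until just before $\crit(a_j)$.
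\item[(T4)] If $t<T+R-C$ is regular and $|q-d|\le4(n-1)$, then the number of tracks with value $q$ at $t$ is at most the sum of $\dim\oC_q(c)+\dim\oC_{q-1}(c)$ over the principal critical orbits with length in $(t,T+R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal time.} Consider the large $T\in\CT$ at distance more than $2R$ from $\ell\Z$. For each of them, take the minimum of $D$ over the regular points of $(T-R,T+R)$. Let $D^*$ be the largest of these minima, and call $T$ \emph{maximal} if its minimum is $D^*$.

Let $T$ be maximal, and let $s\in(T-R,T+R)$ be regular and not an integer. By Lemma \ref{L:rec}(3), $s$ lies in an open interval $I$ of length at least $\epsilon'$ which contains no level and no integer. Choose $T'\in\CT$ with $[T'-2R,T'+2R]\subset\ell I$. This interval contains no multiple of $\ell$, and no level of a geodesic whose multiplicity is divisible by $\ell$. The functions $\beta,N,N_0$ are constant on $I$, and $N_0$ is even. So \eqref{E:mono} gives, for all regular $t\in(T'-R,T'+R)$,
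\[
D(t)\ge\beta(s)+|N(s)-N_0(s)|\ge D(s)\ge D^* .
\]
By the definition of $D^*$, the time $T'$ is maximal as well, and the last two inequalities are equalities. Thus, for every maximal $T$,
\begin{equation}\label{E:max}
D=D^*,\qquad|N-N_0|=\rho\le1
\end{equation}
at the regular non-integer points of $(T-R,T+R)$.

If $\crit(a_j)<j$, then $N\ge N_0+2$ just before $j$. If $\crit(b_j)>j$, then $N\le N_0-2$ just after $j$. So \eqref{E:max} and Lemma \ref{L:chain} give \eqref{E:pin} for every maximal $T$.

Now put $j=T$ in case A and $j=T+1$ in case B. Then $j\in J$, and by the choice of $\epsilon$, no principal geodesic in $X$ has length $j$. So $\crit(b_j)<j<\crit(a_j)$, and $N(s)=N_0(s)-1$ for $s$ just after $j$. Take the maximal time $T'$ obtained from this $s$, and rename it $T$. By \eqref{E:max}, the second part of Lemma \ref{L:mono} applies at every regular $t\in(T-R,T+R)$, with one fixed $Y$.

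\emph{Step 2: crossing a level.} Let $t<v<t'$, where $v$ is the only level in $[t,t']$. By Lemma \ref{L:local}(2), the module $V=H^*_{S^1}(X^{t'},X^t)$ is killed by $u$. So the kernel of $\CM^{t'}\to\CM^t$ is torsion. It is therefore zero, because the torsion of $\CM^{t'}$ injects into $H^*(Y)$. Thus $\CM^{t'}\subset\CM^t$ and $\CM^t/\CM^{t'}=V$.

Let $\CF^t$ be the free module $\CM^t/\mathrm{Tor}\,\CM^t$. Then $u\CF^t\subset\CF^{t'}\subset\CF^t$, and there is an exact sequence
\[
0\to\mathrm{Tor}\,\CM^t/\mathrm{Tor}\,\CM^{t'}\to V\to\CF^t/\CF^{t'}\to0 .
\]
Choose a homogeneous basis of $\CF^t$ adapted to the subspace $\CF^{t'}/u\CF^t$ of $\CF^t/u\CF^t$. Multiplying some of its elements by $u$ then gives a basis of $\CF^{t'}$. Define the tracks to be the degrees of the basis elements, matched across each level accordingly. This gives (T1). The exact sequence and Lemma \ref{L:mono} give (T2).

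\emph{Step 3: (T3).} Suppose that $\crit(b_j)\le v<\crit(a_j)$. Then $a_j^*$ lifts to $H^{j(n-1)}(Y,X^{t'})$. The map $\pi_!$ kills this lift, since $\CM^{t'}$ has torsion only in degrees divisible by $n-1\ge2$. So $a_j^*$ lifts to some $\zeta\in\CM^{t'}$.

Suppose that $\zeta=u\zeta'+z$, with $\zeta'\in\CM^t$ and $z$ torsion of degree $j(n-1)$. Since $u\CM^t\subset\CM^{t'}$, we have $z\in\CM^{t'}$. Hence $z=0$, because $b_j$ is born at $t'$. Then $\zeta$ maps to zero in $H^*(Y)$, a contradiction.

So $\zeta$ is nonzero in $\CF^{t'}/u\CF^t$, and some track with value $j(n-1)$ does not step at $v$. At each level we may permute tracks of equal value. We can therefore arrange that this is the same track for all such $v$.

\emph{Step 4: (T4).} By the Gysin sequence, the number of tracks with value $q$ at $t$ is at most $\dim H_q(Y,X^t)$. Take a regular $t_1$ just below $T+R$. By (U2), all of $H_q(Y)$ is born at $t_1$. By (U1), every class in $H_{q-1}(X^t)$ which vanishes in $Y$ vanishes in $X^{t_1}$. So $H_q(X^{t_1},X^t)\to H_q(Y,X^t)$ is onto. Now apply the Morse inequality and Lemma \ref{L:local}(2). Since $T$ is large, only principal geodesics contribute in degree $q$.
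\end{proof}

\section{Multiplicity results for closed geodesics}\label{S5}

Fix $T$ as in Proposition \ref{P:tracks}. The \emph{height} of a track is its value minus $d$. We only use tracks of height at least $-4(n-1)$, and steps from heights at most $2(n-1)$. By (T2), such steps occur at levels of principal geodesics.

\subsection*{Non-contractible closed geodesics}
We are in case A, so $r=\CN_h$. Let $A_i\ge\sigma$ be the length of the shortest contractible iterate of $c_i$. The iterates of $c_i$ in the class $[h]$ have lengths $(\theta_i+k)A_i$, $k\ge0$, where $\theta_i\in(0,1)$ is a reduced fraction with denominator $p$. We call the one with $k=0$ the \emph{first iterate}. Replacing $h$ by $h^k$, with $k$ prime to $p$, keeps the $c_i$ and replaces $\theta_i$ by the fractional part of $k\theta_i$. Everything proved so far applies to each such $h^k$, with its own $T$.

The levels of $c_i$ near $T$ lie within $\epsilon$ of the numbers $T+(\theta_i+k)A_i$, $k\in\Z$. By \eqref{E:pinch}, Lemma \ref{L:index} and $\tau\ge1$, we have:
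\begin{enumerate}
\item[(F1)] A closed geodesic in $X$ of index less than $2(n-1)$ is a first iterate.
\item[(F2)] Each $c_i$ has at most one level in $[T-2,T)$.
\end{enumerate}
The time $T$ is regular. So by \eqref{E:pin},
\[
\crit(b_T)\le T+\epsilon-\sigma/p,\qquad \crit(b_T)<T<\crit(a_T).
\]
By (T3), there is a track $S_0$ which has height $0$ from just before $\crit(b_T)$ until $T$. By Lemma \ref{L:GH} and \eqref{E:pinch},
\begin{equation}\label{E:strict}
\crit(b_{T-2})<T-2,\qquad\text{and}\qquad\crit(b_{T-4})<T-4\ \text{ if \eqref{P2} holds}.
\end{equation}

Let $M_0\ge1$ be the number of critical orbits which are local minima of $E$ on $X$. The principal geodesics with length in $(T,T+R)$ are of the form $c_i^{m_i+l}$ with $l>0$. By Lemmas \ref{L:local}(4) and \ref{L:rec}(2),
\begin{equation}\label{E:shift}
i(c_i^{m_i+l})=d+i(c_i^l),\qquad\oC_{d+q}(c_i^{m_i+l})\cong\oC_q(c_i^l).
\end{equation}
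Hence (T4) and Lemma \ref{L:index}(2) give:
\begin{enumerate}
\item[(F3)] At time $T$, the tracks we use have height at least $0$, and at most $M_0$ of them have height $0$. At a regular time just after $T+2\tau+\epsilon$, they have height at least $2(n-1)$.
\end{enumerate}

\begin{lemma}\label{L:min}
If $M_0\ge2$, then $r\ge n+1$.
\end{lemma}

\begin{proof}
By (F3), after time $T$ the track $S_0$ steps from each of the heights $2,4,\dots,2n-4$, and it does so at different levels. By (T2), \eqref{E:shift} and (F1), this gives $n-2$ different principal $c_i$ whose first iterates have a nonzero critical module in positive degree. These first iterates are not local minima, by Lemma \ref{L:local}(3). The local minima are also first iterates, so $r\ge n-2+M_0\ge n$.

Suppose that $r=n$. Since $X$ is connected and $M_0\ge2$, the equivariant Morse inequalities give a closed geodesic $c\in X$ with $\oC_1(c)\ne0$. It is a first iterate and not a local minimum. So it belongs to one of the $n-2$ principal $c_i$ above. The numbers $j(n-1)$ with $j\in J$ are even, and so is $d$. By \eqref{E:shift} and (T2), some track therefore steps from height $1$ after time $T$. By (F3), it steps from each of the heights $1,3,\dots,2n-3$. As before, this gives $n-1$ different $c_i$ whose first iterates are not local minima. This contradicts $r=n$ and $M_0\ge2$.
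\end{proof}

Say that a track $S$ \emph{uses} a level $v<T$ if $S$ steps at $v$, or if $S=S_0$ and $v=\crit(b_T)$. By (T2), the critical modules at $v$ have total dimension at least the number of tracks which use $v$.

\begin{lemma}\label{L:use}
Let $M_0=1$, and let $S$ be a track of height $-2g$ at a regular time $t<T$, where $0<g\le2(n-1)$. Then $S$ uses at least $g+1$ levels in $(t,T)$. In particular, if $k\in\{1,2\}$, $T-k\in J$ and $\crit(b_{T-k})<T-k$, then some track uses at least $k(n-1)/2+1$ levels in $[T-k,T)$.
\end{lemma}

\begin{proof}
By (F3), either $S$ has height at least $2$ at time $T$, or $S=S_0$. In the first case it steps at least $g+1$ times. In the second case it steps $g$ times before $\crit(b_T)$, and then uses the level $\crit(b_T)$. For the last statement, \eqref{E:pin} and (T3) give a track of height $-k(n-1)$ just before $T-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
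By Lemma \ref{L:min}, we may assume that $M_0=1$. By \eqref{E:strict} and Lemma \ref{L:use} with $k=2$, the interval $[T-2,T)$ contains at least $n$ levels. By (F2), $r\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Case (a) is Theorem \ref{T1}. Let $n$ be odd, and suppose that $r=n$. For $h$, and for each $h^k$ with $k$ prime to $p$, Lemma \ref{L:min} gives $M_0=1$. By the preceding proof, $[T-2,T)$ then contains exactly $n$ levels. Each of them is the length of exactly one critical orbit, each $c_i$ occurs exactly once, and some track uses all $n$ levels.

\emph{Step 1: case (d).} By \eqref{E:pin}, $\crit(b_{T-1})$ is one of these $n$ levels. By (T2), it contributes one dimension to the critical module there, in addition to the one coming from the track which uses this level. So that orbit is degenerate. This proves (d).

\emph{Step 2: an upper bound for $A_i$.} Every $c_i$ has a level in $[T-2,T)$, so $(1-\theta_i)A_i\le2$ by the choice of $\epsilon$. Apply this to a power of $h$ for which $\theta_i=1/p$. We get
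\begin{equation}\label{E:A}
A_i\le\frac{2p}{p-1}\qquad\text{for all }i .
\end{equation}

\emph{Step 3: under \eqref{P2}, the inequalities \eqref{E:A} are strict.} Suppose that $A_1=2p/(p-1)$, and replace $h$ by a power for which $\theta_1=1/p$. The last two levels of $c_1$ before $T$ are near $T-2$ and $T-2-A_1<T-4$. So $c_1$ has no level in $[T-4,T-2)$. By \eqref{E:pinch}, each $c_i$ has at most two levels in $[T-4,T)$, and one of them lies in $[T-2,T)$. Hence $[T-4,T-2)$ contains at most $n-1$ levels.

By \eqref{E:strict}, \eqref{E:pin} and (T3), there is a track $S'$ of height $-4(n-1)$ just before $T-4$. There is also a track $S$ which has height $-2(n-1)$ from just before $\crit(b_{T-2})$ until just before $T-2$. If $S=S'$, then $[T-4,T-2)$ contains $n-1$ levels at which this track steps, followed by the level $\crit(b_{T-2})$. This is impossible, so $S\ne S'$.

Just before $T-2$, both tracks have even height at most $-2(n-1)$. By Lemma \ref{L:use}, both use all $n$ levels in $[T-2,T)$. So the critical module at the last level before $T$ has dimension at least $2$.

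By the choice of $\epsilon$, this level belongs to a geodesic $c_i^{m_i-l}$ such that $c_i^l$ is a shortest closed geodesic of class $[h^{-1}]$. Then $c_i^l$ is a minimum of $E$ on its component, so $\dim\oC_*(c_i^l)=1$. By Lemma \ref{L:local}(4), $\dim\oC_*(c_i^{m_i-l})=1$, a contradiction.

\emph{Step 4: cases (b) and (c).} Since $p\ge3$, no $\theta_i$ equals $1/2$. If $\theta_i<1/2$, then \eqref{E:pinch} gives
\[
(1-\theta_i)A_i\ge\frac{p+1}{2p}\,\sigma>1 .
\]
If $\theta_i>1/2$, then $(1-\theta_i)A_i<1$. In case (b), this follows from \eqref{E:A} and $1-\theta_i\le\frac{p-2}{2p}$. In case (c), it follows from Step 3 and $1-\theta_i\le\frac{p-1}{2p}$.

Thus $T-1$ is regular, and the levels in $[T-1,T)$ belong to different $c_i$, all with $\theta_i>1/2$. By \eqref{E:pin}, $\crit(b_{T-1})<T-1$. Lemma \ref{L:use} with $k=1$ now shows that at least $(n+1)/2$ of the $c_i$ have $\theta_i>1/2$. The same argument for $h^{-1}$ shows that at least $(n+1)/2$ of them have $\theta_i<1/2$. This contradicts $r=n$.
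\end{proof}

\subsection*{The total number of closed geodesics}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L:index}, it suffices to prove the second statement. If $M$ has finitely many prime closed geodesics, then so does $S^n$. We apply case B to the lifted metric. Note that $T\pm1\in J$.

Principal geodesics are longer than $1$. So the only principal geodesics with length in $[T-1,T+1]$ are the $c_i^{m_i}$, and their lengths are within $\epsilon$ of $T$. In particular, \eqref{E:pin} gives $\crit(b_{T-1})<T-1<\crit(a_{T-1})$. By (T3), some track has height $-(n-1)$ just before $T-1$.

By Lemma \ref{L:rec}(2) and the index hypothesis, every principal geodesic with length in $(T+\epsilon,T+R)$ has index at least $d+n-1$. By (T4), our track has height at least $n-1$ just after $T+\epsilon$. So it steps from each of the $n-1$ heights $-(n-1),-(n-3),\dots,n-3$. By (T2), we obtain $n-1$ geodesics $c_i^{m_i}$ of pairwise different lengths, each with a nonzero critical module in a degree less than $d+n-1$.

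Next, \eqref{E:pin} gives $T-1<\crit(b_{T+1})\le T+1$. By (T2), there is a principal geodesic $c=c_k^{m_k}$ with $\oC_{d+n-1}(c)\ne0$. By Lemma \ref{L:index}(1),
\[
i(c)+\nu(c)\le(n-1)(T+\epsilon)+n-1<d+n .
\]
So $i(c)+\nu(c)=d+n-1$, and by Lemma \ref{L:local}(3), $\oC_*(c)$ is concentrated in this degree.

We have found $n$ geodesics $c_i^{m_i}$, any two of which differ in length or in critical module. Two prime closed geodesics on $S^n$ which cover the same prime closed geodesic on $M$ differ by a deck transformation and a shift of the parameter. They then have the same $m_i$, and their $m_i$-th iterates have the same length and isomorphic critical modules. So our $n$ geodesics cover $n$ distinct prime closed geodesics on $M$.
\end{proof}

\end{document}
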